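\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bd}{\partial}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{V}_n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Weighted floating bodies and second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the limit theorem of Besau, Ludwig and Werner for weighted floating bodies, for all convex bodies and all positive continuous weights. The Sch\"utt--Werner formula for affine surface area is obtained as a special case and is not used. The rolling theorem, on which the earlier proof depends, is replaced by an elementary bound for the integral of second differences of a Lipschitz function.

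\bigskip
\noindent
{\footnotesize 2020 AMS subject classification: Primary 52A38; Secondary 52A20, 52A55.}
\end{abstract}
\bigskip

Take a convex body $K$ in $\R^n$ and remove from it every cap of volume at most $\delta$. What remains is the floating body $K_\delta$ of \cite{BL,SW}. With no regularity assumption on $K$, Sch\"utt and Werner \cite{SW} proved that
\begin{equation}\label{eqn:sw}
	\lim_{\delta\to0}\frac{\Vol(K)-\Vol(K_\delta)}{\delta^{\frac2{n+1}}}
	=\alpha_n\int_{\bd K}H_{n-1}(K,x)^{\frac1{n+1}}\,dx .
\end{equation}
In this formula $\Vol$ denotes volume, $H_{n-1}(K,\cdot)$ the generalized Gauss--Kronecker curvature and $dx$ the surface measure, so that the integral is the \emph{affine surface area} of $K$. The constant $\alpha_n$ is given in Section~\ref{sec:weighted}. Werner \cite{Werner} allowed the caps to be measured with a weight. Besau, Ludwig and Werner \cite{BLW} measured the removed set with a second weight, and their theorem yields the analogs of \eqref{eqn:sw} in spherical, hyperbolic and Hilbert geometry.

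The proof in \cite{BLW} is a reduction to the unweighted case. It combines a radial integration formula, a comparison with ordinary floating bodies and a localization lemma from \cite{BW2} with three results of \cite{SW}. These are the limit at twice differentiable boundary points, a bound in terms of the \emph{rolling function} (the radius of the largest ball in $K$ through a given boundary point), and the integrability of negative powers of that function. The last of them is a quantitative version of Blaschke's rolling theorem (cf.\ \cite{McMullen} and \cite[Section~4]{SWsurvey}). The rolling function also supplies the integrable majorant in later work on floating functions \cite{LSW,STTW} and weighted illumination bodies \cite{ABW}.

The purpose of this note is to prove the weighted theorem directly, with none of these tools. Write a piece of $\bd K$ as the graph of a convex function $f$. A cap containing a point contains half of every subset of $K$ that is symmetric about this point. This bounds the depth of the removed layer in terms of the second differences $f(y+z)+f(y-z)-2f(y)$. Integrated over $y$, the bound gives uniform integrability, because the second differences telescope. At a fixed $y$, the same bound gives the sharp upper estimate, whether or not the curvature vanishes. The lower estimate comes from a single cap. The only nonelementary fact about convexity that we use is Aleksandrov's theorem, which is already needed to define $H_{n-1}(K,\cdot)$.

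Several ingredients are classical. The symmetric sets are parts of Macbeath regions \cite{Macbeath}, whose comparison with caps is basic in \cite{ELR,BL}. For symmetric bodies, Schmuckenschl\"ager \cite{Schm} related the volume of these regions to affine surface area by way of convolution bodies. Depth is measured vertically above a graph, as in \cite{LSW,STTW}. The telescoping estimate is a discrete form of the fact that the second derivatives of a convex function are locally finite measures (cf.\ \cite[Section~6.3]{EG}). Our contribution is to combine these so that an integral estimate takes the place of the pointwise majorant.

The theorem is stated in Section~\ref{sec:weighted}. Sections~\ref{sec:forms} and~\ref{sec:hilbert} recall from \cite{BLW} how the non-Euclidean formulas follow from it. Its proof, which is independent of those two sections, occupies Section~\ref{sec:proof}.

\section{Weighted floating bodies in $\R^n$}\label{sec:weighted}

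We write $\cK(\R^n)$ for the family of compact convex subsets of $\R^n$ that have interior points, $\B^k$ for the unit ball of $\R^k$ and $v_k$ for its volume, with $v_0=1$. We assume $n\ge2$, since on the line the theorem below is the fundamental theorem of calculus.

Given $K\in\cK(\R^n)$ and continuous functions $\phi,\psi$ on $K$ with $\phi>0$, let $\Phi$ and $\Psi$ be the measures on $K$ with densities $\phi$ and $\psi$. The \emph{weighted floating body} \cite{Werner} is the closed convex subset
\begin{equation}\label{eqn:def}
	K^\phi_\delta=\bigcap\big\{H^-:\Phi(K\cap H^+)\le\delta\big\}
\end{equation}
of $K$, where $\delta>0$ and $H^+,H^-$ run through the pairs of opposite closed half-spaces.

The following is \cite[Theorem~1.1]{BLW}. There $\psi$ is taken to be positive, which we do not need. The case $\phi=\psi=1$ is \eqref{eqn:sw}.

\begin{theorem}[\cite{BLW}]\label{thm:main}
	Let $K\in\cK(\R^n)$. If $\phi:K\to(0,\infty)$ and $\psi:K\to\R$ are continuous, then
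	\begin{equation}\label{eqn:limit}
		\lim_{\delta\to0}\frac{\Psi(K)-\Psi(K^\phi_\delta)}{\delta^{\frac2{n+1}}}
		=\alpha_n\int_{\bd K}H_{n-1}(K,x)^{\frac1{n+1}}\,\phi(x)^{-\frac2{n+1}}\,\psi(x)\,dx,
	\end{equation}
	where $\alpha_n=\frac12\big(\frac{n+1}{v_{n-1}}\big)^{\frac2{n+1}}$. The integral converges absolutely.
\end{theorem}

We recall the standard facts behind the right side. Let $f$ be a convex function on an open convex subset of $\R^{n-1}$. It is Lipschitz on compact sets. By \emph{Aleksandrov's theorem} (see \cite[Section~6.4]{EG}), for almost every $y$ there are a vector $p=\nabla f(y)$ and a positive semidefinite symmetric matrix $A=\nabla^2f(y)$ with
\begin{equation}\label{eqn:taylor}
	f(y+z)=f(y)+p\cdot z+\tfrac12\,z\cdot Az+o(\|z\|^2)\qquad\text{as }z\to0 .
\end{equation}
Suppose that the graph of $f$ is part of $\bd K$, and put $\omega=(1+\|p\|^2)^{1/2}$. At $x=(y,f(y))$ the second fundamental form is $A/\omega$ and the first has determinant $\omega^2$. So $H_{n-1}(K,x)=\omega^{-(n+1)}\det A$ (cf.\ \cite[Section~2]{SWsurvey}) and $dx=\omega\,dy$, whence
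\begin{equation}\label{eqn:graph}
	H_{n-1}(K,x)^{\frac1{n+1}}\,dx=\big(\det\nabla^2f(y)\big)^{\frac1{n+1}}\,dy .
\end{equation}

\section{Spherical and hyperbolic space}\label{sec:forms}

Let $K$ be a convex body with interior points, either in an open hemisphere of $\mathbb S^n$ or in $\mathbb H^n$. Its floating body $K_\delta$ is defined as in \eqref{eqn:def}, using the half-spaces and the volume $\vol_n$ of the ambient space. Denote by $\widetilde H_{n-1}(K,\cdot)$ the Gauss--Kronecker curvature in that space.

\begin{corollary}[\cite{BW1,BW2}]
	For every such $K$,
	\[
		\lim_{\delta\to0}\frac{\vol_n(K)-\vol_n(K_\delta)}{\delta^{\frac2{n+1}}}
		=\alpha_n\int_{\bd K}\widetilde H_{n-1}(K,x)^{\frac1{n+1}}\,dx .
	\]
\end{corollary}

\begin{proof}
	We follow \cite{BLW}. Central projection takes $K$ to some $\bar K\in\cK(\R^n)$ and $\vol_n$ to the measure with density $\sigma(\bar x)=(1\pm\|\bar x\|^2)^{-(n+1)/2}$, the upper sign belonging to the sphere. It takes $K_\delta$ to $\bar K^\sigma_\delta$. The transformation rules for curvature and surface measure (see \cite[p.~897]{BW1} and \cite[Section~3]{BW2}) give
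	\[
		\int_{\bd K}\widetilde H_{n-1}(K,x)^{\frac1{n+1}}\,dx
		=\int_{\bd\bar K}H_{n-1}(\bar K,\bar x)^{\frac1{n+1}}\,\sigma(\bar x)^{\frac{n-1}{n+1}}\,d\bar x .
	\]
	Now apply Theorem~\ref{thm:main} to $\bar K$ with $\phi=\psi=\sigma$.
\end{proof}

\section{Hilbert geometries}\label{sec:hilbert}

Let $\vol_C$ be the Busemann or the Holmes--Thompson volume of the Hilbert geometry of $C\in\cK(\R^n)$. Its density $\sigma_C$ is positive and continuous on $\Int C$, so we may take $\phi=\psi=\sigma_C$ in Theorem~\ref{thm:main}.

\begin{corollary}[\cite{BLW}]
	If $K\in\cK(\R^n)$ lies in $\Int C$, then
	\[
		\lim_{\delta\to0}\frac{\vol_C(K)-\vol_C(K^{\sigma_C}_\delta)}{\delta^{\frac2{n+1}}}
		=\alpha_n\int_{\bd K}H_{n-1}(K,x)^{\frac1{n+1}}\,\sigma_C(x)^{\frac{n-1}{n+1}}\,dx .
	\]
\end{corollary}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout, $s=\delta^{1/(n+1)}$, $m=\inf_K\phi>0$ and $a_+=\max\{a,0\}$. We start from the familiar comparison of caps with symmetric sets.

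\begin{lemma}\label{lem:half}
	Let $M\subseteq K$ be compact and symmetric about a point $x\notin K^\phi_\delta$. If $\phi\ge\mu>0$ on $M$, then $\mu\Vol(M)\le2\delta$.
\end{lemma}

\begin{proof}
	By \eqref{eqn:def}, there is a half-space $H^+\ni x$ with $\Phi(K\cap H^+)\le\delta$. Of any two points symmetric about $x$, at least one is in $H^+$. Hence $\Vol(M\cap H^+)\ge\frac12\Vol(M)$.
\end{proof}

Taking for $M$ balls of a fixed small radius, we see that
\begin{equation}\label{eqn:exhaust}
	\text{each compact subset of $\Int K$ lies in $K^\phi_\delta$ for all small $\delta$.}
\end{equation}

Next, fix a point of $\bd K$. Make it the origin of Cartesian coordinates $(y,t)\in\R^{n-1}\times\R$ whose positive $t$-axis meets $\Int K$. On the projection $P$ of $K$ to $\R^{n-1}$, define the convex function $f(y)=\min\{t:(y,t)\in K\}$. Then $0\in\Int P$ and $f(0)=0$. Choose a ball $D=\rho\,\B^{n-1}$ with $2D\subset\Int P$. On $2D$ the function $f$ has a Lipschitz constant $L$, and the vertical chords of $K$ over $2D$ have length at least $2h$ for some $h>0$. The volume preserving map
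\[
	X(y,t)=(y,f(y)+t)
\]
therefore sends $2D\times[0,2h]$ into $K$ and $D\times(0,h]$ into $\Int K$. The set $U=X(\Int D\times[0,h))$ is an open neighborhood, relative to $K$, of the chosen point.

For $y\in D$, define the depth and the rescaled depth by
\[
	t_\delta(y)=\min\{t\ge0:X(y,t)\in K^\phi_\delta\},\qquad u_\delta(y)=t_\delta(y)/s^2 .
\]
Apply \eqref{eqn:exhaust} to $X(D\times\{\varepsilon\})$ for $0<\varepsilon\le h$. This shows that $t_\delta$ is defined for small $\delta$ and tends to $0$ uniformly on $D$. From now on $\delta$ is so small that $X(D\times\{h\})\subseteq K^\phi_\delta$. Since $K^\phi_\delta$ is convex, $f+t_\delta$ is convex, so $t_\delta$ is measurable, and
\begin{equation}\label{eqn:layer}
	U\setminus K^\phi_\delta=\{X(y,t):y\in\Int D,\ 0\le t<t_\delta(y)\}.
\end{equation}

We will show that $u_\delta$ converges in $L^1(D)$. The main step is an inequality between $u_\delta$ and the second differences
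\[
	\Delta_zf(y)=f(y+z)+f(y-z)-2f(y)\ge0 .
\]

\begin{lemma}\label{lem:key}
	Let $y\in D$, $0<\lambda<u_\delta(y)$ and $0<R\le\rho/s$. If $\phi\ge\mu>0$ on the set $X\big((y+sR\,\B^{n-1})\times[0,2\lambda s^2]\big)$, then
	\begin{equation}\label{eqn:key}
		\mu\int_{\|z\|\le R}\Big(\lambda-\frac{\Delta_{sz}f(y)}{2s^2}\Big)_+dz\le1 .
	\end{equation}
\end{lemma}

\begin{proof}
	Put $\tau=\lambda s^2<t_\delta(y)\le h$ and
	\[
		M=\{X(y+z,t):\|z\|\le sR,\ 0\le t\le2\tau-\Delta_zf(y)\}.
	\]
	Then $M\subseteq K$ and $\phi\ge\mu$ on $M$. The identity
	\[
		2X(y,\tau)-X(y+z,t)=X\big(y-z,\,2\tau-\Delta_zf(y)-t\big)
	\]
	shows that $M$ is symmetric about $X(y,\tau)\notin K^\phi_\delta$. Its volume is $2s^{n+1}=2\delta$ times the integral in \eqref{eqn:key}, so Lemma~\ref{lem:half} applies and gives the claim.
\end{proof}

Used with small $R$, this inequality gives uniform integrability. The next lemma is our substitute for the rolling theorem.

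\begin{lemma}\label{lem:ui}
	Let $c=Lv_{n-2}\rho^{n-2}$. For $R>0$, put $N=(m\,v_{n-1}R^{n-1})^{-1}$. If $s\le\rho/R$, then
	\[
		\int_D(u_\delta-N)_+\,dy\le cR^2 .
	\]
\end{lemma}

\begin{proof}
	In \eqref{eqn:key} take $\mu=m$, drop the positive part and let $\lambda$ increase to $u_\delta(y)$. As second differences are nonnegative, we get, for all $y\in D$,
	\begin{equation}\label{eqn:average}
		(u_\delta(y)-N)_+\le\frac1{v_{n-1}R^{n-1}}\int_{\|z\|\le R}\frac{\Delta_{sz}f(y)}{2s^2}\,dz .
	\end{equation}
	For $0<\|w\|\le\rho$, put $g(y)=f(y+w)-f(y)$. Then $\Delta_wf(y)=g(y)-g(y-w)$, and $|g|\le L\|w\|$ on $D\cup(D-w)$. Each line parallel to $w$ meets the symmetric difference of $D$ and $D-w$ in a set of length at most $2\|w\|$, so this symmetric difference has measure at most $2\|w\|v_{n-2}\rho^{n-2}$. Therefore
	\[
		\int_D\Delta_wf(y)\,dy=\int_Dg\,dy-\int_{D-w}g\,dy\le2c\|w\|^2 .
	\]
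	Integrate \eqref{eqn:average} over $D$ and use this bound with $w=sz$.
\end{proof}

Used with large $R$, the same inequality identifies the limit. At the points where \eqref{eqn:taylor} holds, define
\[
	u(y)=\alpha_n\big(\det\nabla^2f(y)\big)^{\frac1{n+1}}\,\phi(X(y,0))^{-\frac2{n+1}} .
\]

\begin{lemma}\label{lem:point}
	If \eqref{eqn:taylor} holds at $y\in D$, then $u_\delta(y)\to u(y)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
	Write $\phi_0=\phi(X(y,0))$ and $q(z)=\frac12z\cdot Az$. By \eqref{eqn:taylor},
	\[
		f_s(z):=\frac{f(y+sz)-f(y)-s\,p\cdot z}{s^2}\to q(z),
		\qquad
		\frac{\Delta_{sz}f(y)}{2s^2}=\frac{f_s(z)+f_s(-z)}2\to q(z),
	\]
	uniformly on bounded sets. For $t>0$, the set $\{q\le t\}$ has measure $v_{n-1}(2t)^{(n-1)/2}(\det A)^{-1/2}$. Integration over $0<t<\lambda$ gives
	\begin{equation}\label{eqn:paraboloid}
		\phi_0\int_{\R^{n-1}}(\lambda-q)_+\,dz
		=\frac{\phi_0\,v_{n-1}(2\lambda)^{\frac{n+1}2}}{(n+1)\sqrt{\det A}}
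		=\Big(\frac{\lambda}{u(y)}\Big)^{\frac{n+1}2}
	\end{equation}
	for $\lambda>0$. This includes the case $\det A=0$, in which all three terms are $+\infty$.

	Let $\lambda>u(y)$. By \eqref{eqn:paraboloid}, there are $R>0$ and $0<\mu<\phi_0$ with $\mu\int_{\|z\|\le R}(\lambda-q)_+\,dz>1$. For small $\delta$, the inequality \eqref{eqn:key} is then false, although $R$ and $\mu$ satisfy the conditions of Lemma~\ref{lem:key} by the continuity of $\phi$ at $X(y,0)$. Hence $u_\delta(y)\le\lambda$ for small $\delta$. If $u(y)=0$, we are done.

	Now let $0<\lambda<u(y)$. Then $A$ is positive definite, so we can choose $R$ with $q>\lambda$ on the sphere $\|z\|=R$. For small $s$, also $f_s>\lambda$ on this sphere. The convex set $\{z:y+sz\in P,\ f_s(z)\le\lambda\}$ contains $0$ and misses the sphere, so it lies in $R\,\B^{n-1}$. Consequently the cap
	\[
		C_\delta=\{(y+w,t)\in K:t\le f(y)+p\cdot w+\lambda s^2\}
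	\]
	lies over $y+sR\,\B^{n-1}$ and shrinks to the point $X(y,0)$. By \eqref{eqn:paraboloid},
	\[
		\frac{\Phi(C_\delta)}{\delta}\le\Big(\sup_{C_\delta}\phi\Big)\int_{\|z\|\le R}(\lambda-f_s)_+\,dz
		\ \longrightarrow\ \phi_0\int_{\|z\|\le R}(\lambda-q)_+\,dz<1 .
	\]
	For small $\delta$, the body $K^\phi_\delta$ therefore lies on or above the hyperplane that cuts off $C_\delta$. This gives $u_\delta(y)\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $R>0$, and let $N$ be as in Lemma~\ref{lem:ui}. By Lemma~\ref{lem:point} and Fatou's lemma, the bound of Lemma~\ref{lem:ui} holds for $u$ as well. In particular, $u$ is integrable. We have
	\[
		|u_\delta-u|\le\big|\min\{u_\delta,N\}-\min\{u,N\}\big|+(u_\delta-N)_++(u-N)_+ ,
	\]
	and the integral of the first term on the right tends to $0$ by bounded convergence. Thus $\limsup_{\delta\to0}\int_D|u_\delta-u|\,dy\le2cR^2$. Since $R$ is arbitrary, $u_\delta\to u$ in $L^1(D)$.

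	Suppose first that $\psi$ vanishes outside $U$. The averages $\psi_\delta(y)=\int_0^1\psi\big(X(y,r\,t_\delta(y))\big)\,dr$ are uniformly bounded and tend to $\psi(X(y,0))$. So by \eqref{eqn:layer},
	\[
		\frac{\Psi(K)-\Psi(K^\phi_\delta)}{\delta^{\frac2{n+1}}}
		=\int_Du_\delta(y)\,\psi_\delta(y)\,dy
		\ \longrightarrow\ \int_Du(y)\,\psi(X(y,0))\,dy .
	\]
	By \eqref{eqn:graph}, this limit is the right side of \eqref{eqn:limit}, and the integral converges absolutely.

	If the support of $\psi$ is a compact subset of $\Int K$, then both sides of \eqref{eqn:limit} are $0$ by \eqref{eqn:exhaust}. Finally, $K$ is covered by $\Int K$ and finitely many sets $U$. A continuous partition of unity subordinate to this cover splits any $\psi$ into finitely many functions of the two kinds just treated. Both sides of \eqref{eqn:limit} are linear in $\psi$, and the theorem follows.
\end{proof}

The continuity of the weights entered only at almost every point $X(y,0)$. Hence the same proof gives \eqref{eqn:limit} whenever $\phi$ is integrable with $\inf_K\phi>0$, $\psi$ is bounded and measurable, and both are continuous, as functions on $K$, at almost every point of $\bd K$.

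\begin{thebibliography}{99}
\small

\bibitem{ABW}
R.~Assouline, F.~Besau and E.~M.~Werner, \emph{Illumination bodies in projective geometries}, arXiv:2605.25122.

\bibitem{BL}
I.~B\'ar\'any and D.~G.~Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika \textbf{35} (1988), 274--291.

\bibitem{BLW}
F.~Besau, M.~Ludwig and E.~M.~Werner, \emph{Weighted floating bodies and polytopal approximation}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7129--7148.

\bibitem{BW1}
F.~Besau and E.~M.~Werner, \emph{The spherical convex floating body}, Adv. Math. \textbf{301} (2016), 867--901.

\bibitem{BW2}
F.~Besau and E.~M.~Werner, \emph{The floating body in real space forms}, J. Differential Geom. \textbf{110} (2018), 187--220.

\bibitem{EG}
L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{ELR}
G.~Ewald, D.~G.~Larman and C.~A.~Rogers, \emph{The directions of the line segments and of the $r$-dimensional balls on the boundary of a convex body in Euclidean space}, Mathematika \textbf{17} (1970), 1--20.

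\bibitem{LSW}
B.~Li, C.~Sch\"utt and E.~M.~Werner, \emph{Floating functions}, Israel J. Math. \textbf{231} (2019), 181--210.

\bibitem{Macbeath}
A.~M.~Macbeath, \emph{A theorem on non-homogeneous lattices}, Ann. of Math. (2) \textbf{56} (1952), 269--293.

\bibitem{McMullen}
P.~McMullen, \emph{On the inner parallel body of a convex body}, Israel J. Math. \textbf{19} (1974), 217--219.

\bibitem{Schm}
M.~Schmuckenschl\"ager, \emph{The distribution function of the convolution square of a convex symmetric body in $\R^n$}, Israel J. Math. \textbf{78} (1992), 309--334.

\bibitem{STTW}
C.~Sch\"utt, C.~Th\"ale, N.~Turchi and E.~M.~Werner, \emph{Weighted floating functions and weighted functional affine surface areas}, arXiv:2403.02925.

\bibitem{SW}
C.~Sch\"utt and E.~Werner, \emph{The convex floating body}, Math. Scand. \textbf{66} (1990), 275--290.

\bibitem{SWsurvey}
C.~Sch\"utt and E.~M.~Werner, \emph{Affine surface area}, in: Harmonic Analysis and Convexity, De Gruyter, Berlin, 2023; arXiv:2204.01926.

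\bibitem{Werner}
E.~Werner, \emph{The $p$-affine surface area and geometric interpretations}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{70} (2002), 367--382.

\end{thebibliography}

\end{document}
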